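\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\dsg{\operatorname{\mathsf{D}_{sg}}}
\def\db{\operatorname{\mathsf{D}^b}}
\def\D{\operatorname{\mathsf{D}}}
\def\mod{\operatorname{\mathsf{mod}}}
\def\ann{\operatorname{\mathsf{Ann}}}
\def\Hom{\operatorname{\mathsf{Hom}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Spec{\operatorname{Spec}}
\def\Tr{\operatorname{Tr}}
\def\LL{\operatorname{\ell\ell}}
\def\e{\operatorname{e}}
\def\HH{\mathsf{H}}
\def\K{\mathsf{K}}
\def\RG{\mathbf{R}\Gamma}
\def\lten{\otimes^{\mathbf{L}}}
\def\N{\mathfrak{N}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\fa{\mathfrak{a}}
\def\fh{\mathfrak{h}}
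\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\xx{\boldsymbol{x}}
\begin{document}
\title[Singularity categories and integral closure]{Bounds for dimensions of singularity categories via integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We sharpen the bounds of Dao and Takahashi for the time the residue field takes to generate the singularity category of an isolated singularity.
The factor involving the number of generators of an ideal is replaced by the Krull dimension, and the multiplicity by the colength of the integral closure.
The factor two found by Ballard, Favero and Katzarkov for hypersurfaces is shown to work for complete intersections, while no constant factor works for all Gorenstein rings.
\end{abstract}
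\maketitle

\section{Results}

A triangulated category has dimension less than $n$, in the sense of \cite{BV,R}, if it equals $\langle G\rangle_n$ for some object $G$.
For the singularity category $\dsg(R)$ of a local ring $(R,\m,k)$ with an isolated singularity, the natural choice of $G$ is the residue field.
We write $\tau(R)$ for the least $n$ with $\dsg(R)=\langle k\rangle_n$, so that $\dim\dsg(R)\le\tau(R)-1$ when $R$ is singular.

Ballard, Favero and Katzarkov \cite[Proposition 4.11]{BFK} proved that $\tau(R)\le2\LL(R/J)$ for an isolated hypersurface singularity of characteristic zero with Jacobian ideal $J$.
Dao and Takahashi \cite[Theorem 1.1]{DT} treated Cohen-Macaulay rings.
For $R$ and $I$ as in Theorem \ref{main} below, they obtained
\begin{equation}\label{dt}
\tau(R)\le(\nu(I)-d+1)\LL(R/I),\qquad\tau(R)\le\e(I),
\end{equation}
the latter for infinite $k$.
Liu \cite{L} extended the first inequality to ideals annihilating $\dsg(R)$ over rings that need not be Cohen-Macaulay, and Dey and Mifune \cite{DM} extended it to nonisolated singularities.
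Both extensions retain the number of generators $\nu(I)$.
Bounds of another kind, in terms of quotients by regular sequences, are given in \cite{ET}.

Our main theorem removes $\nu(I)$ from the first inequality in \eqref{dt} and strengthens the second, by means of a single bound.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a complete equicharacteristic Cohen-Macaulay isolated singularity of dimension $d\ge1$ whose residue field is perfect, and let $I\subseteq\N^R$ be an $\m$-primary ideal.
Then
$$
\dsg(R)=\langle k\rangle_{\ell_d(R/\overline I)}.
$$
In particular:
\begin{enumerate}[\rm(1)]
\item
$\dim\dsg(R)\le\tau(R)-1\le d\,(\LL(R/\overline I)-1)$;
\item
$\dim\dsg(R)\le\tau(R)-1\le\ell(R/\overline I)-1$.
\end{enumerate}
\end{thm}

The notation is as follows.
For a Noether normalization $A=k[[z_1,\dots,z_d]]$ of $R$, with multiplication map $\mu:R\otimes_AR\to R$, the Noether different is $\N^R_A=\mu(\ann\ker\mu)$.
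The sum of these ideals over all $A$ is $\N^R$; it contains the Jacobian ideal of $R$ (see \cite{W} and \cite[proof of Corollary 1.2]{DT}).
A bar denotes integral closure, and $\ell$, $\LL$ and $\e$ denote length, Loewy length and multiplicity.
For an artinian local ring $(\Lambda,\n,k)$ we put
$$
\ell_d(\Lambda)=\sum_{j\ge0}\min\{d,\ \dim_k\n^j/\n^{j+1}\}.
$$
Thus $\ell_1(\Lambda)=\LL(\Lambda)$, and $\ell_d(\Lambda)$ is at most both $d(\LL(\Lambda)-1)+1$ and $\ell(\Lambda)$.

Since $\ell(R/I)\le\e(I)$, part (2) implies the second inequality in \eqref{dt}, also for finite $k$.
Part (1) implies the first inequality whenever $\nu(I)\ge2d-1$.
Altogether, the factor $\nu(I)-d+1$ may be replaced by $\min\{d,\nu(I)-d+1\}$.

A slightly weaker bound holds with no Cohen-Macaulay, excellence or characteristic hypothesis, and for nonisolated singularities.
Let $\ann\dsg(R)$ be the ideal of elements of $R$ acting as zero on every object of $\dsg(R)$, and let $\Gamma_I$ be the $I$-power torsion functor.

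\begin{thm}\label{general}
Let $R$ be a commutative noetherian ring of finite Krull dimension $d\ge1$.
Let $I\subseteq\ann\dsg(R)$ be an ideal, and put $\fh=\ann\Gamma_I(R)$.
Then each object of $\dsg(R)$ is a direct summand of a shift of a finitely generated module annihilated by $\fh\,\overline{I^d}$.
\end{thm}

\begin{cor}\label{cor}
Let $R$ and $I$ be as in Theorem \ref{general}.
\begin{enumerate}[\rm(1)]
\item
If $I$ contains a nonzerodivisor, then $\dsg(R)=\langle\mod R/\overline I\rangle_d$.
\item
If $(R,\m)$ is local and $I$ is $\m$-primary, then $\tau(R)\le d\LL(R/\overline I)+\LL(\Gamma_\m(R))$.
\item
If $(R,\m)$ is local of positive depth and $\ann\dsg(R)$ is $\m$-primary, then
$$
\LL(R/\ann\dsg(R))\le\tau(R)\le d\LL(R/\ann\dsg(R)).
$$
\end{enumerate}
\end{cor}

Part (1) should be compared with the equality $\dsg(R)=\langle\mod R/I\rangle_{\nu(I)-\operatorname{grade}I+1}$ of \cite{DM}, and part (2) with \cite[Theorem 1.3]{L}.
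Part (3) determines $\tau(R)$ in dimension one.
For Gorenstein curve singularities, Esentepe \cite{Es} has identified the annihilator with the conductor.

The best statement one could hope for is $\tau(R)\le\LL(R/\N^R)$, or at least such an inequality with a universal constant factor.
For complete intersections the constant of \cite{BFK} does work.

\begin{thm}\label{ci}
Let $k$ be a field, and let $R=k[[x_1,\dots,x_n]]/(f_1,\dots,f_c)$ for a regular sequence $f_1,\dots,f_c$.
Suppose that the ideal $J$ of $R$ generated by the $c$-minors of $(\partial f_j/\partial x_i)$ is $\m$-primary.
Then $\dsg(R)=\langle k\rangle_{2\LL(R/J)}$.
\end{thm}

For Gorenstein rings no constant works.
Moreover, the linear growth in $d$ in Theorem \ref{main}(1) and Corollary \ref{cor}(3) is necessary.

\begin{thm}\label{lower}
\begin{enumerate}[\rm(1)]
\item
For every algebraically closed field $k$ and every $c>0$ there is a complete Gorenstein isolated singularity $R$ with coefficient field $k$ such that $\tau(R)>c\LL(R/\N^R)$.
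\item
For all $d,r\ge1$ there is an isolated hypersurface singularity $R=\CC[[x_0,\dots,x_d]]/(f)$ with
$$
\LL(R/\overline{\N^R})\le2r-1,\quad\LL(R/\ann\dsg(R))\le2r,\quad\tau(R)\ge(d+1)(r-1)+1.
$$
\end{enumerate}
\end{thm}

Hence, in the bounds for $\tau(R)$ in Theorem \ref{main}(1) and Corollary \ref{cor}(3), the factor $d$ cannot be replaced by a number smaller than $(d+1)/2$.
For $d\ge2$ we do not determine the optimal factor between these two values.
Theorem \ref{lower} concerns the generator $k$ only, and gives no lower bound for $\dim\dsg(R)$.

As in \cite{DT}, we realize a module as a direct summand, in $\dsg(R)$, of an object of small Loewy length.
For Theorems \ref{main} and \ref{general} the splitting is constructed on a blow-up.
This is modeled on proofs of the Brian\c con-Skoda theorem: the use of Jacobians and duality comes from Lipman and Sathaye \cite{LS}, and the use of the cohomology of a blow-up from \cite{LT,MMRS}.
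See also \cite{X} for annihilators and birational extensions.
The proof of Theorem \ref{ci} combines the differentiation argument used in \cite{BFK} with the passage to $\PP^{c-1}$ from \cite{O,BW}.

\section{Proofs}

All rings are commutative and noetherian, and $\langle-\rangle_n$ is as in \cite[\S3.1]{R}.
A morphism of $\db(\mod R)$ vanishes in $\dsg(R)$ precisely when it factors through a perfect complex.
We say that an ideal $I$ \emph{stably annihilates} a finitely generated module $M$ if multiplication on $M$ by each element of $I$ factors through a free module of finite rank.

For a complex $F$, we denote by $F_{<n}$ the subcomplex formed by the terms of homological degree less than $n$.
For a sequence $\xx$ in $R$, let $\K(\xx)$ be the Koszul complex, and let $\K^+(\xx)$ be the complex with $\K^+(\xx)_i=\K(\xx)_{i+1}$ for $i\ge0$ and no other terms.
Thus $\K(\xx)$ is the cone of a morphism $\kappa:\K^+(\xx)\to R$.
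Whenever an ideal $I$ is given, $U$ stands for $\Spec R\setminus V(I)$.

\begin{lem}\label{reduce}
Let $I=(\xx)$ be contained in $\ann\dsg(R)$, and let $X\in\db(\mod R)$.
\begin{enumerate}[\rm(1)]
\item
In $\dsg(R)$, the object $X$ is isomorphic to a shift of a module that is stably annihilated by $I$ and embeds in a free module of finite rank.
\item
The morphism $\kappa\otimes X:\K^+(\xx)\otimes X\to X$ factors through a perfect complex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By truncating a free resolution we may assume that $X$ is a module.
Multiplication by each $x_j$ on $X$ factors through a perfect complex, so $I$ kills the functor $\Ext_R^{i+1}(X,-)$ on modules for some $i\ge1$.
Let $M$ be an $i$-th syzygy of $X$.
Then $I$ kills $\Ext_R^1(M,-)$, so multiplication by any element of $I$ lifts along a surjection from a free module onto $M$.

(2) The morphism $X\to\K(\xx)\otimes X$ is a composite of morphisms of the form $X'\to\K(x_j)\otimes X'$, each of which is a split monomorphism in $\dsg(R)$.
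Hence $\kappa\otimes X$ vanishes in $\dsg(R)$.
\end{proof}

The next lemma allows us to check the desired splitting over $U$ alone.

\begin{lem}\label{split}
Let $I,\fa$ be ideals, put $\fh=\ann\Gamma_I(R)$, and let $M$ be a submodule of a free module of finite rank.
Suppose that a homomorphism $u:\fa M\to M$ factors through a perfect complex in the derived category, and agrees with the inclusion at every $\p\in U$.
Then $M$ is a direct summand of $M/\fh\fa M$ in $\dsg(R)$.
\end{lem}

\begin{proof}
The difference between $u$ and the inclusion takes values in $\Gamma_I(M)$, which is killed by $\fh$.
So $u$ restricts to the inclusion $\fh\fa M\to M$.
This inclusion is therefore zero in $\dsg(R)$, and the triangle $\fh\fa M\to M\to M/\fh\fa M\rightsquigarrow$ splits.
\end{proof}

Let $\dim R=d\ge1$, and let $M$ be stably annihilated by $I$.
By a \emph{model} for $(I,M)$ we mean a projective morphism $\pi:Y\to\Spec R$, together with a surjection $\pi^*M\to\cE$ onto a locally free sheaf, such that:
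\begin{itemize}
\item
both $\pi$ and $\pi^*M\to\cE$ are isomorphisms over $U$;
\item
the ideal sheaf $\cL=I\cO_Y$ is invertible;
\item
the fibers of $\pi$ have dimension at most $d-1$.
\end{itemize}
Models exist.
Indeed, $M$ is locally free on $U$, so its strict transform under some blow-up with center in $V(I)$ is locally free \cite[Th\'eor\`eme 5.2.2]{RG}.
We may multiply the ideal of the center by $I$, and by any other ideal $\fa$ with $V(\fa)=V(I)$; then $I\cO_Y$ and $\fa\cO_Y$ are invertible.
The condition on the fibers holds because the analytic spread of a proper ideal of a local ring is at most the dimension of the ring.

\begin{prop}\label{lift}
Let $(Y,\cE)$ be a model for $(I,M)$, where $I=(\xx)$.
Let $F$ be a resolution of $M$ by free modules of finite rank.
The following hold in the derived category $\D(Y)$.
\begin{enumerate}[\rm(1)]
\item
The inclusion $\cL^{d-1}\cE\to\cE$ factors through the natural morphism $\pi^*F_{<d}\to\cE$.
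\item
The inclusion $\cL^d\cE\to\cE$ factors through the morphism $\pi^*(\K^+(\xx)\otimes F_{<d})\to\cE$ induced by $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $(\cX,\cE')=(\pi^*F,\cE)$ in case (1), and $(\cX,\cE')=(\pi^*(\K^+(\xx)\otimes F),\cL\cE)$ in case (2).
The natural morphism $\cX\to\cE'$ is surjective on $\HH^0$, so its cone $\cT$ has cohomology only in negative degrees.
We claim that $I$ kills each cohomology sheaf of $\cT$.

In case (1) these sheaves are the $\Tor^R_i(M,\cO_Y)$ with $i>0$, which are killed by $I$, and the kernel of $\pi^*M\to\cE$.
This kernel is killed by a power of the invertible ideal $\cL$, so it maps to zero under every homomorphism from $\pi^*M$ to a free sheaf.
As $I$ stably annihilates $M$, it is killed by $I$.

In case (2) we work locally on $Y$, and may assume that $x_1$ generates $\cL$.
A change of basis identifies $\pi^*\K(\xx)$ with the Koszul complex on $x_1,0,\dots,0$.
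Hence $\pi^*\K^+(\xx)$ is the direct sum of $\cO_Y$, which $\kappa$ maps isomorphically onto $\cL$, and of shifts of $\pi^*\K(x_1)$, on which $\kappa$ vanishes.
So $\cT$ is locally the direct sum of the cone from case (1) and of shifts of $\pi^*(\K(x_1)\otimes F)$.
The claim follows.

Coherent sheaves on $Y$ have no cohomology in degrees $\ge d$, by the bound on the fibers.
Consequently
\begin{equation}\label{van}
\Hom_{\D(Y)}(\mathcal V,\mathcal C)=0
\end{equation}
if $\mathcal V$ is a vector bundle and $\mathcal C$ has coherent cohomology concentrated in degrees $\le-d$.

Write $\cT^{\le i}$ for the canonical truncations of $\cT$.
We show by induction on $j\ge0$ that the composite $\cL^j\cE'\to\cE'\to\cT$ factors through $\cT^{\le-j-1}$.
This is clear for $j=0$.
Given such a factorization, put $\mathcal H=\HH^{-j-1}\cT$.
The obstruction to lifting it to $\cT^{\le-j-2}$ lies in
$$
\HH^{j+1}(Y,\mathcal{H}om(\cL^j\cE',\mathcal H)).
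$$
Since $\cL\mathcal H=0$, the restriction $\mathcal{H}om(\cL^j\cE',\mathcal H)\to\mathcal{H}om(\cL^{j+1}\cE',\mathcal H)$ is the zero map of sheaves.
So the obstruction vanishes on $\cL^{j+1}\cE'$, which completes the induction.

Taking $j=d-1$ and using \eqref{van}, we find that $\cL^{d-1}\cE'\to\cT$ is zero.
Thus $\cL^{d-1}\cE'\to\cE'$ lifts to $\cX$.
Replacing $F$ by $F_{<d}$ gives a subcomplex of $\cX$ whose quotient lies in cohomological degrees $\le-d$.
By \eqref{van} again, the lift factors through this subcomplex.
\end{proof}

To return from $Y$ to $R$, we turn a factorization through a perfect complex into a morphism to $R$ by taking a trace.
This is a derived form of the link between stable annihilators and trace ideals; compare \cite{DKT}.

\begin{prop}\label{trace}
Let $I=(\xx)$ be contained in $\ann\dsg(R)$.
Let $Y\to\Spec R$ be a projective morphism that is an isomorphism over $U$, and put $C=\RG(Y,\cO_Y)$.
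Then there is a morphism $\sigma:\K^+(\xx)\otimes C\to R$ in $\db(\mod R)$ such that $\sigma_\p=\kappa_\p$ for all $\p\in U$, under the identification $C_\p=R_\p$.
\end{prop}

\begin{proof}
Write $\K^+=\K^+(\xx)$; all tensor products in this proof are derived.
By Lemma \ref{reduce}(2), the morphism $\kappa\otimes C$ factors as $\K^+\otimes C\xrightarrow{\alpha}P\xrightarrow{\beta}C$ with $P$ perfect.
Let $P^*$ be the dual of $P$, and let $\beta':R\to C\otimes P^*$ correspond to $\beta$.
Define $\sigma$ to be the composite
$$
\K^+\otimes C\xrightarrow{1\otimes\beta'}\K^+\otimes C\otimes C\otimes P^*\to\K^+\otimes C\otimes P^*\xrightarrow{\alpha\otimes1}P\otimes P^*\to R,
$$
where the second arrow is given by the product $C\otimes C\to C$ and the last one is evaluation.
At $\p\in U$ the product is that of $R_\p$, and $\beta'_\p:R_\p\to P_\p^*$ is the dual of $\beta_\p$.
Therefore $\sigma_\p=\beta_\p\alpha_\p=\kappa_\p$.
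\end{proof}

For the Noether different, duality gives a more precise result.
We recall two standard facts.
First, let $R$ be finite and free over $A$, with trace map $\Tr:R\to A$.
Then
\begin{equation}\label{noether}
\N^R_A=\{\varphi(\Tr)\mid\varphi\in\Hom_R(\Hom_A(R,A),R)\}.
\end{equation}
Indeed, take dual bases $e_i$ and $e_i^*$.
The annihilator of $\ker\mu$ consists of the elements $\sum e_i\otimes\varphi(e_i^*)$ with $\varphi$ linear over $R$, and $\Tr=\sum e_ie_i^*$.

Second, let $A$ be a regular domain, and let $V\supseteq A$ be a discrete valuation ring essentially of finite type over $A$.
Suppose that the extension $Q(V)/Q(A)$ of fraction fields is finite and separable.
Then the relative dualizing module, viewed inside $\Hom_{Q(A)}(Q(V),Q(A))=Q(V)\Tr$, is
\begin{equation}\label{jac}
\omega_{V/A}=\operatorname{Fitt}_0(\Omega_{V/A})^{-1}\Tr.
\end{equation}
This is the Jacobian formula for the local complete intersection $A\to V$; see \cite[\S2]{LS}.

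The following estimate is the source of the invariant $\ell_d$.
The counting argument in it is a form of the comparison between Jordan types and Hilbert functions in \cite{IMM}.

\begin{lem}\label{val}
Let $(R,\m,k)$ be a complete equicharacteristic local domain of dimension $d\ge1$, and let $I$ be an $\m$-primary ideal.
Let $A=k[[z_1,\dots,z_d]]$ be a Noether normalization with $Q(R)/Q(A)$ separable.
Let $V$ be a discrete valuation ring of $Q(R)$ that dominates $R$ and is essentially of finite type over it, and let $v$ be its normalized valuation.
Then
$$
\ell_d(R/\overline I)\,v(\m)+\ell_V(\Omega_{V/A})\ge d\,v(I).
$$
\end{lem}

\begin{proof}
For $c\ge1$ put $\fa_c=\{x\in R\mid v(x)\ge c\}$.
By Chevalley's lemma, $\fa_c\subseteq\m^2$ for large $c$.
For each $c$ choose elements of $\fa_c$ giving a basis of $(\fa_c+\m^2)/(\fa_{c+1}+\m^2)$.
Together they form a minimal system of generators $x_1,\dots,x_n$ of $\m$.
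Put $w_i=v(x_i)$, and order the generators so that $v(\m)=w_1\le\cdots\le w_n$.
Put $a=v(I)$.
Since $w_1\ge1$, it suffices to prove that
\begin{equation}\label{two}
\ell_V(\Omega_{V/A})\ge\sum_{i=1}^dw_i-1,\qquad\ell_d(R/\overline I)\ge1+\sum_{i=1}^d\frac{a-w_i}{w_1}.
\end{equation}

By separability, the partial derivatives on $A$ extend to a $k$-derivation $\partial:Q(R)\to Q(R)^d$, and $\partial z_1,\dots,\partial z_d$ is the standard basis.
The $V$-module $W$ generated by $\partial V$ is finitely generated, hence free of rank $d$, and $\Omega_{V/A}$ surjects onto $W/\sum V\partial z_i$.
So $\ell_V(\Omega_{V/A})$ is at least the order of $\partial z_1\wedge\cdots\wedge\partial z_d$ in $\bigwedge^dW\cong V$.

Modulo $\m^{j+1}$, each $z_i$ is a polynomial over $k$ in $x_1,\dots,x_n$, and $\partial(\m^{j+1})\subseteq\m^jW$.
Krull's intersection theorem gives $\partial z_i\in\sum_hV\partial x_h$.
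If $t$ is a uniformizer of $V$, then $\partial x_h\in t^{w_h}W+t^{w_h-1}V\partial t$.
As $\partial t\wedge\partial t=0$, a wedge product of $d$ distinct $\partial x_h$ has order at least $w_1+\cdots+w_d-1$.
This proves the first inequality in \eqref{two}.

For the second, let $\Lambda=R/\fa_a$, which is a quotient of $R/\overline I$.
We claim that $1$ and the elements
$$
x_1^jx_i\qquad(1\le i\le d,\ j\ge0,\ jw_1+w_i<a)
$$
are linearly independent over $k$ in $\Lambda$.
A relation cannot involve $1$.
Given a nontrivial relation, keep only its terms of least value; their sum has larger value than each of them.
Divide this sum by $x_1^j$, where $j$ is the least exponent among these terms.
We obtain a sum of terms of a common value $c$ that lies in $\fa_{c+1}$.
Modulo $\m^2$ it is a nontrivial linear combination of the $x_i$ with $w_i=c$.
This contradicts the choice of the $x_i$ and proves the claim.

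The number of these elements is at least $1+\sum_{i=1}^d(a-w_i)/w_1$.
They lie in the $k[[x_1]]$-submodule $N$ of $\Lambda$ generated by $1,x_2,\dots,x_d$.
Every subquotient of $N$ is generated by $d$ elements over $k[[x_1]]$.
Hence $(N\cap\m^j\Lambda)/(N\cap\m^{j+1}\Lambda)$, which is killed by $x_1$, is a subspace of $\m^j\Lambda/\m^{j+1}\Lambda$ of dimension at most $d$.
Summing over $j$ gives $\dim_kN\le\ell_d(\Lambda)\le\ell_d(R/\overline I)$.
\end{proof}

Both parts of Theorem \ref{lower} will come from the following criterion.

\begin{prop}\label{crit}
Let $P=k[[x_1,\dots,x_n]]$, and let $S=P/(g)$ for a nonzero form $g$ of degree $2r>0$.
Let $R$ be a local ring with homomorphisms $P\to R\to S$ whose composite is the natural surjection.
Suppose that
$$
g=\sum_jA_jB_j\ \text{ in }P,\qquad0=\sum_ja_jb_j\ \text{ in }R,
$$
where $A_j,B_j$ are forms of degree $r$, possibly zero, with the same images in $S$ as $a_j,b_j$.
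Then $\tau(R)\ge n(r-1)+1$.
\end{prop}

\begin{proof}
Let $Z$ be the Koszul matrix factorization of $g$.
It is an exterior algebra over $P$ whose odd differential is the sum of exterior multiplication by $(A_j)$ and contraction with $(B_j)$.
The same formula with $(a_j)$ and $(b_j)$ defines a $2$-periodic complex of free $R$-modules.
Let $F$ be its part in nonnegative homological degrees, and put $M=\HH_0F$ and $N=M\otimes_RS$.
Then $F\otimes_RS$ is the free resolution of $N$ associated with $Z$.
The morphisms $F\otimes_RS\to M\lten_RS\to N$ show that $N$ is a direct summand of $M\lten_RS$.

Put $l=n(r-1)$, and suppose that $M\in\langle k\rangle_l$ in $\dsg(R)$.
Working over $P$, let $L=\K^+(x_1,\dots,x_n)^{\otimes l}$ and $\lambda=\kappa^{\otimes l}:L\to P$.
The natural transformation $\kappa\otimes_P-$ of exact endofunctors of $\dsg(R)$ vanishes on $\langle k\rangle_1$, so its $l$-th power vanishes on $\langle k\rangle_l$.
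Thus $L\otimes_PM\to M$ factors through a perfect complex over $R$.
Applying $-\lten_RS$ and passing to the summand $N$, we see that $L\otimes_PN\to N$ is zero in $\dsg(S)$.

On complete resolutions over $S$, this morphism is the reduction of $\lambda\otimes Z:L\otimes_PZ\to Z$.
The homotopy category of matrix factorizations of $g$ is equivalent to $\dsg(S)$ by \cite{B,Ei}, so $\lambda\otimes Z$ is null-homotopic.
Let $G=\Hom_P(Z,Z)$, regarded as a $2$-periodic complex over $P$, and let $C$ be the cone of $\lambda$.
We conclude that there is a chain map $\psi:C\to G$ sending $1\in C_0=P$ to $\mathrm{id}_Z$.

Give the basis of $G_i$ degree $ir$, and for $i\ge1$ give the basis of $C_i=L_{i-1}$ degree $l+i-1$.
All differentials then preserve degrees.
After taking homogeneous components of its entries, we may assume that $\psi$ does too.
For $i\ge n$ we have
$$
ir-(l+i-1)=(i-n)(r-1)+1>0,
$$
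so $\psi_i=0$.
Hence $\psi$ maps into $G_{<n}$.
Now $C$ is a bounded free complex in nonnegative homological degrees with homology of finite length, so $\Hom_{\D(P)}(C,P[i])=0$ for $i<n$.
Therefore every chain map $C\to G_{<n}$ is null-homotopic, and $\mathrm{id}_Z$ is a boundary in $G$.
This is impossible, because the differential of $G$ has entries in the maximal ideal.
\end{proof}

We turn to the statements of Section 1, beginning with the most general one.

\begin{proof}[{\bf Proof of Theorem \ref{general}}]
It suffices to treat a module $M$ as in Lemma \ref{reduce}(1).
Write $I=(\xx)$ and $\fa=\overline{I^d}$, and take a model $(Y,\cE)$ for $(I,M)$ on which $\fa\cO_Y$ is invertible.
Since $\fa^{j+1}=I^d\fa^j$ for some $j$, we have $\fa\cO_Y=\cL^d$.
With $C=\RG(Y,\cO_Y)$, Propositions \ref{lift}(2) and \ref{trace} and the projection formula give morphisms
$$
\fa M\to\RG(Y,\cL^d\cE)\to\K^+(\xx)\otimes C\otimes F_{<d}\xrightarrow{\sigma\otimes1}F_{<d}\to M.
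$$
As $\sigma_\p=\kappa_\p$ for $\p\in U$, the composite agrees with the inclusion at every such $\p$.
The complex $F_{<d}$ is perfect, so Lemma \ref{split} applies.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
We have $(\overline I)^d\subseteq\overline{I^d}$.
In (1) the ideal $\fh$ is $R$, and we filter the module given by Theorem \ref{general} by the powers of $\overline I$.
In (2) we filter it by the powers of $\m$.
The upper bound in (3) follows from (2).
The lower bound holds because $\m^n$ acts as zero on each object of $\langle k\rangle_n$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
By \cite[Proposition 2.5]{DT}, which rests on \cite{W}, the ideal $\N^R$ is contained in $\ann\dsg(R)$.
For $d=1$ the theorem therefore follows from Corollary \ref{cor}(2).
Let $d\ge2$, so that $R$ is a normal domain by Serre's criterion.

Put $l=\ell_d(R/\overline I)$, and let $M$ be as in Lemma \ref{reduce}(1).
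Take a model $(Y,\cE)$ for $(I,M)$ given by a blow-up on which $\m\cO_Y$ is invertible, and replace $Y$ by its normalization.
This is again a model, since $R$ is excellent and $U$ is regular.
Consider the invertible sheaf of fractional ideals
$$
\cN=(\m\cO_Y)^l\cL^{1-d}.
$$
Let $\omega_R$ be a canonical module, and let $\omega_Y=\HH^0(\pi^!\omega_R)$ be the lowest cohomology sheaf of $\pi^!\omega_R$.
This is a reflexive subsheaf of the constant sheaf $\omega_R\otimes Q(R)$, and duality gives a morphism $\RG(Y,\omega_Y)\to\omega_R$ that is the identity over $U$.
We claim that
\begin{equation}\label{incl}
\cN\cdot\omega_R\subseteq\omega_Y.
\end{equation}

By reflexivity it suffices to check this at the generic point of a prime divisor in the closed fiber.
Let $V$ be its local ring, with valuation $v$.
As $I\subseteq\N^R$, there are a Noether normalization $A$ and an element $\delta\in\N^R_A$ with $v(\delta)\le v(I)$.
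Identify $\omega_R$ with $\Hom_A(R,A)$, and write $\delta=\varphi(\Tr)$ as in \eqref{noether}.
Since $\delta\ne0$, the trace is nonzero and $Q(R)/Q(A)$ is separable.
The module $\omega_R$ is torsion-free of rank one, so $\delta\eta=\varphi(\eta)\Tr$ for all $\eta\in\omega_R$.
Thus $\omega_R\subseteq R\delta^{-1}\Tr$.
By Lemma \ref{val}, every element $f$ of the stalk of $\cN$ satisfies
$$
v(f\delta^{-1})\ge l\,v(\m)-d\,v(I)\ge-\ell_V(\Omega_{V/A}).
$$
Now \eqref{jac} gives $f\omega_R\subseteq\omega_{V/A}$, which proves \eqref{incl}.

From \eqref{incl} we get morphisms $\RG(Y,\cN)\lten_R\omega_R\to\RG(Y,\omega_Y)\to\omega_R$.
By adjunction they yield
$$
\rho:\RG(Y,\cN)\to\mathbf{R}\!\Hom_R(\omega_R,\omega_R)=R,
$$
which is the identity over $U$.
Tensoring the lift in Proposition \ref{lift}(1) with $\cN$, we obtain
$$
\m^lM\to\RG(Y,\m^l\cE)\to\RG(Y,\cN)\otimes F_{<d}\xrightarrow{\rho\otimes1}F_{<d}\to M.
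$$
The composite agrees with the inclusion over $U$.
Since $\Gamma_I(R)=0$, Lemma \ref{split} shows that $M$ is a direct summand of $M/\m^lM\in\langle k\rangle_l$ in $\dsg(R)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{ci}}]
Put $P=k[[x_1,\dots,x_n]]$ and $d=n-c$.
It suffices to treat a maximal Cohen-Macaulay $R$-module $M$.
Let $G$ be a finite free resolution of $M$ over $P$.
Let $S=R[\chi_1,\dots,\chi_c]$ be a standard graded polynomial ring, and let $S^\vee$ be its graded $R$-dual.
By \cite[Theorems 7.1 and 7.2]{Ei}, there are endomorphisms $\sigma_\alpha$ of $G$ such that $\Delta=\sum_\alpha\chi^\alpha\sigma_\alpha$ satisfies $\Delta^2=\sum_jf_j\chi_j$, and such that $F=(S^\vee\otimes_PG,\Delta)$ is a free resolution of $M$ over $R$.
Here each $\chi_j$ lowers the homological degree by two.

For a bounded complex $X$ of graded free $S$-modules of finite rank, let $\Phi(X)\in\db(\mod R)$ be the total complex of $X\otimes_SF$, so that $\Phi(S(a))=F[2a]$.
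We need two properties of $\Phi$.
\begin{enumerate}[\rm(a)]
\item
For $s\ge1$, the complex $\Phi(\K(\chi_1^s,\dots,\chi_c^s))$ is perfect.
Indeed, it is quasi-isomorphic to a shift of the subcomplex of $F$ killed by all $\chi_j^s$, which is bounded and free.
\item
Put $l_i=\sum_j(\partial f_j/\partial x_i)\chi_j$ and $K=\K(l_1,\dots,l_n)$.
Then $\Phi(S)\to\Phi(K)$ is a split monomorphism.
Indeed, differentiating the identity for $\Delta^2$ shows that $\partial\Delta/\partial x_i$ is an $S$-linear null-homotopy for $l_i$ on $F$.
So each of the $n$ successive cones defining $\Phi(K)$ splits.
\end{enumerate}

Let $\cK$ be the complex of sheaves on $\PP=\operatorname{Proj}S$ associated with $K$, and put $E=\RG(\PP,\cK)$.
This is the usual geometric construction of the Eagon-Northcott complex of the Jacobian matrix \cite[Appendix B.2]{La}.
So $E$ is represented by a complex of free modules of finite rank in homological degrees $0,\dots,d+1$, and the morphism $R=\RG(\PP,\cO_\PP)\to E$ identifies $\HH_0E$ with $R/J$.
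Choose an exact triangle $E^+\to R\to E\rightsquigarrow$ with $E^+$ bounded and free.

By adjunction, the composite $u:E^+\otimes_RS\to S\to K$ becomes zero in $\D(\PP)$.
The \v Cech complex of the standard covering of $\PP$ is the direct limit of the duals of the complexes $\K^+_s=\K^+(\chi_1^s,\dots,\chi_c^s)$.
Hence for large $s$ the composite of $u$ with $1\otimes\kappa:E^+\otimes_R\K_s^+\to E^+\otimes_RS$ is null-homotopic.
By (a), $\Phi(1\otimes\kappa)$ is invertible in $\dsg(R)$, so $\Phi(u)=0$ there.
By (b), the morphism $E^+\otimes M\to M$ is then zero in $\dsg(R)$.
Thus $M$ is a direct summand of $E\otimes M$ in $\dsg(R)$.

Since $\cK$ is a sheaf of differential graded algebras, the homology of $E\otimes M=\RG(\PP,\cK\otimes_RM)$ is a module over $\HH_0E=R/J$.
The terms of $E\otimes M$ have depth $d$ and lie in degrees $0,\dots,d+1$.
The acyclicity lemma \cite[Chapitre I, Lemme 1.8]{PS}, applied to the terms of positive degree, gives $\HH_i(E\otimes M)=0$ for $i\ge2$.
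So $E\otimes M$ is an extension of shifts of two $R/J$-modules, and belongs to $\langle k\rangle_{2\LL(R/J)}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{lower}}]
(1) Fix an integer $t>4c$.
Let $q$ be a large integer, and put $r=qt$ and $n=2r+1$.
Divide the variables $x_1,\dots,x_n$ into $2q$ blocks of size $t$ and one block of size one.
For each block, take all products of $t$ of the powers $x_i^{2q}$ with $x_i$ in the block, repetitions allowed.
List each of the resulting monomials of degree $2r$ twice, as $g_0,\dots,g_s$.
Then $s+1\le2\cdot4^t(2q+1)$.
A monomial of degree at least $4r(2q+1)$ has degree at least $4qt$ in some block, and is therefore divisible by some $g_j$.

\emph{The ring.}
Let $w=\sum_jy_jg_j$, let $T=k[x_1,\dots,x_n,y_0,\dots,y_s]/(w)$ with its natural bigrading, and let $X\subseteq\PP^{n-1}\times\PP^s$ be defined by $w$.
The $g_j$ have no common zero, so $X$ is a projective bundle over $\PP^{n-1}$ and is smooth.
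By adjunction, $\omega_X=\cO_X(-1,-s)$.
For every integer $m$, the line bundles $\cO(m,sm)$ and $\cO(m-2r,sm-1)$ on $\PP^{n-1}\times\PP^s$ have cohomology only in degrees $0$ and $n-1+s$.
It follows that $\HH^i(X,\omega_X^{-m})=0$ for $0<i<\dim X$, and that the anticanonical ring of $X$ is the standard graded ring
$$
R'=\bigoplus_{m\ge0}T_{m,sm}.
$$
Hence $R'$ is a normal Gorenstein ring of dimension $d=n+s-1$, smooth away from the vertex.
Let $R$ be its completion at the vertex.

\emph{A lower bound for $\tau(R)$.}
Map $P=k[[x_1,\dots,x_n]]$ to $R$ by $x_i\mapsto x_iy_0^s$.
Map $R$ to $P/(g_0)$ by setting $y_0=1$ and $y_j=0$ for $j>0$.
Write $g_j=g_j'g_j''$ with monomials of degree $r$, and put $a_j=g_j'y_jy_0^{sr-1}$ and $b_j=g_j''y_0^{sr}$.
These lie in $R$, and $\sum a_jb_j=wy_0^{2sr-1}=0$.
Proposition \ref{crit} applies with $A_0=g_0'$, with $A_j=0$ for $j>0$, and with $B_j=g_j''$.
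It gives
\begin{equation}\label{low}
\tau(R)\ge(2r+1)(r-1)+1.
\end{equation}

\emph{Elements of $\N^R$.}
Let $\widetilde U$ be the open subset of $\Spec T$ where $x\ne0$ and $y\ne0$.
It is a $\mathbb G_m$-torsor over the complement $U'$ of the vertex in $\Spec R'$, for the action with weight $s$ on each $x_i$ and weight $-1$ on each $y_j$.
The residue form
$$
\pm g_j^{-1}\,dx_1\wedge\cdots\wedge dx_n\wedge\textstyle\bigwedge_{h\ne j}dy_h
$$
on $\widetilde U$ is independent of $j$, vanishes nowhere, and has weight $sn-s-2sr=0$.
Its contraction with the vector field of the action descends to a nowhere vanishing $d$-form $\theta$ on $U'$.
For $z_1,\dots,z_d\in R'_1$, define $\delta(z)\in R'$ by $dz_1\wedge\cdots\wedge dz_d=\delta(z)\theta$.

Suppose that $z$ is a system of parameters with $\delta(z)\ne0$.
Applying \eqref{jac} at the primes of height one shows that $\Hom_{k[z]}(R',k[z])$ is freely generated by $\delta(z)^{-1}\Tr$.
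So $\delta(z)\in\N^R$ by \eqref{noether}.
Systems of parameters are Zariski dense in $(R'_1)^d$ and $\delta$ is multilinear.
Therefore $\delta(z)\in\N^R$ for all $z\in(R'_1)^d$.

Fix $j$, and suppose that $z_1,\dots,z_d\in R'_1$ form a basis of the group of Laurent monomials of weight zero in the $d+1$ variables other than $y_j$.
Adjoining one $y_h$ with $h\ne j$ gives a basis of the group of all Laurent monomials in these variables.
Comparing logarithmic volume forms, we get
$$
\delta(z)=\pm g_j\,\frac{z_1\cdots z_d}{x_1\cdots x_n\prod_{h\ne j}y_h}.
$$
Let $u$ be any monomial of degree $s$ in the $y_h$ with $h\ne j$, and let $y_p$ divide $u$.
For any choice of indices $i_h$, the elements $x_iu$ $(1\le i\le n)$ and $x_{i_h}y_hu/y_p$ $(h\ne j,p)$ form such a basis.
Consequently
\begin{equation}\label{mon}
g_j\,x^\alpha\,u^d/y_p^s\in\N^R\qquad\text{whenever }|\alpha|=s-1.
\end{equation}
These monomials have bidegree $(d-1,s(d-1))$.

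\emph{An upper bound for $\LL(R/\N^R)$.}
Take a monomial of bidegree $(m,sm)$ with $m\ge\max\{4d,4r(2q+1)\}$.
Its $x$-part is divisible by some $g_jx^\alpha$ with $|\alpha|=s-1$.
As each $g_j$ is listed twice, we may choose $j$ so that the exponent of $y_j$ is at most $sm/2$.
The other $s$ variables $y_h$ then have total degree at least $2ds$.
So the $y$-part is divisible by $u^d$ for some monomial $u$ of degree $s$ in these variables.
Our monomial is thus a multiple in $R'$ of one of the monomials \eqref{mon}.
Hence
$$
\LL(R/\N^R)\le\max\{4d,\ 4r(2q+1)\}.
$$
Let $q\to\infty$ with $t$ fixed.
Then $d=O(q)$, so this bound is asymptotic to $8tq^2$, while the bound in \eqref{low} is asymptotic to $2t^2q^2$.
Since $t/4>c$, the assertion holds for large $q$.

(2) Let $f=\sum_{|\alpha|=2r}c_\alpha x^\alpha$, where the $c_\alpha\in\CC$ are algebraically independent over $\mathbb Q$.
The partial derivatives of $f$ are forms of degree $2r-1$ generating an ideal of finite colength in $\CC[[x_0,\dots,x_d]]$.
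So $R$ is an isolated singularity, and $\m^{2r-1}$ is integral over its Jacobian ideal, hence over $\N^R$.
Proposition \ref{crit} with $S=R$ gives $\tau(R)\ge(d+1)(r-1)+1$.

Finally, extend $\partial/\partial c_\alpha$ to a derivation of $\CC$, and let it act on power series coefficientwise.
Applying it to a matrix factorization $\Delta^2=f$ produces a null-homotopy for multiplication by $x^\alpha$.
Every object of $\dsg(R)$ comes from a matrix factorization, so $\m^{2r}\subseteq\ann\dsg(R)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BFK}
M. Ballard, D. Favero and L. Katzarkov, Orlov spectra: bounds and gaps, \emph{Invent. Math.} \textbf{189} (2012), 359--430.
\bibitem{BV}
A. Bondal and M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, \emph{Mosc. Math. J.} \textbf{3} (2003), 1--36.
\bibitem{B}
R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
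\bibitem{BW}
J. Burke and M. E. Walker, Matrix factorizations in higher codimension, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 3323--3370.
\bibitem{DKT}
H. Dao, T. Kobayashi and R. Takahashi, Trace ideals of canonical modules, annihilators of Ext modules, and classes of rings close to being Gorenstein, \emph{J. Pure Appl. Algebra} \textbf{225} (2021), 106655.
\bibitem{DT}
H. Dao and R. Takahashi, Upper bounds for dimensions of singularity categories, \emph{C. R. Math. Acad. Sci. Paris} \textbf{353} (2015), 297--301; numbering as in arXiv:1203.1683.
\bibitem{DM}
S. Dey and Y. Mifune, Upper bounds for dimensions of singularity categories and their annihilators, arXiv:2408.12206.
\bibitem{Ei}
D. Eisenbud, Homological algebra on a complete intersection, with an application to group representations, \emph{Trans. Amer. Math. Soc.} \textbf{260} (1980), 35--64.
\bibitem{Es}
\"O. Esentepe, The cohomology annihilator of a curve singularity, \emph{J. Algebra} \textbf{541} (2020), 359--379.
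\bibitem{ET}
\"O. Esentepe and R. Takahashi, Annihilators and decompositions of singularity categories, arXiv:2306.13223.
\bibitem{IMM}
A. Iarrobino, P. Macias Marques and C. McDaniel, Artinian algebras and Jordan type, \emph{J. Commut. Algebra} \textbf{14} (2022), 365--414.
\bibitem{La}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{LS}
J. Lipman and A. Sathaye, Jacobian ideals and a theorem of Brian\c con-Skoda, \emph{Michigan Math. J.} \textbf{28} (1981), 199--222.
\bibitem{LT}
J. Lipman and B. Teissier, Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals, \emph{Michigan Math. J.} \textbf{28} (1981), 97--116.
\bibitem{L}
J. Liu, Annihilators and dimensions of the singularity category, \emph{Nagoya Math. J.} \textbf{250} (2023), 533--548; arXiv:2202.09584.
\bibitem{MMRS}
L. Ma, P. M. McDonald, R. R.G. and K. Schwede, The Brian\c con-Skoda theorem for pseudo-rational and Du Bois singularities and uniformity in excellent rings, arXiv:2510.11540.
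\bibitem{O}
D. Orlov, Triangulated categories of singularities and equivalences between Landau-Ginzburg models, \emph{Sb. Math.} \textbf{197} (2006), 1827--1840.
\bibitem{PS}
C. Peskine and L. Szpiro, Dimension projective finie et cohomologie locale, \emph{Publ. Math. IH\'ES} \textbf{42} (1973), 47--119.
\bibitem{RG}
M. Raynaud and L. Gruson, Crit\`eres de platitude et de projectivit\'e, \emph{Invent. Math.} \textbf{13} (1971), 1--89.
\bibitem{R}
R. Rouquier, Dimensions of triangulated categories, \emph{J. K-Theory} \textbf{1} (2008), 193--256.
\bibitem{W}
H.-J. Wang, On the Fitting ideals in free resolutions, \emph{Michigan Math. J.} \textbf{41} (1994), 587--608.
\bibitem{X}
\emph{Singular locus, annihilation of cohomology and singularity category via modules of finite length and birational extensions}, preprint, arXiv:2612.35201.
\end{thebibliography}
\end{document}
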